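\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\Btw}{Btw}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\id}{id}
\newcommand{\Q}{\mathbb Q}

\title{Permutations on free superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The random permutation is the free superposition of two copies of $(\Q;<)$, and Linman and Pinsker proved that it has 39 reducts. We describe the reducts of much more general superpositions in terms of their factors. Consider $\omega$-categorical NIP structures without algebraicity, and call such a structure \emph{self-similar} if every infinite definable set contains a copy of every finite subset. We show that every reduct of a free superposition of self-similar structures is, up to a finite ambiguity in each relation, a superposition of reducts of the factors. We determine exactly which structures can replace one of the factors in this statement. We also classify the reducts of an arbitrary primitive structure of this kind with a generic linear order, where twisted cyclic turns appear.
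\end{abstract}
\maketitle

\section{Introduction}

\subsection{The random permutation and its symmetries.}
The random permutation $\Pi$ is the countable universal homogeneous structure with two linear orders. Cameron~\cite{Cam02} asked for the closed permutation groups containing $\Aut(\Pi)$. These are the automorphism groups of the \emph{reducts} of $\Pi$, that is, of the structures on the same domain which are first-order definable in $\Pi$ without parameters. We count reducts up to interdefinability.

Linman and Pinsker~\cite{LP} found that there are 39 such groups, and their list has a simple shape. Of each of the two orders one keeps the order itself, or its cyclic order, or nothing; then one passes to a finite extension of the resulting group.

\subsection{Free superpositions.}
Any two countable $\omega$-categorical structures without algebraicity can be placed generically on the same set. The result is their \emph{free superposition}, and $\Pi$ is the case of two copies of $(\Q;<)$. Let us say that a reduct \emph{splits} if it arises from reducts of the factors in the way just described; see Definition~\ref{def:split}.

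\begin{prob}
For which structures does every reduct of the free superposition split?
\end{prob}

We prove that this happens for any finite number of self-similar NIP factors. These include dense orders, homogeneous trees, and homogeneous ultrametric spaces with densely ordered distances. We then let one factor be an arbitrary $\omega$-categorical NIP structure without algebraicity, and find the exact condition on it: it must be primitive, and none of its reducts may admit a non-trivial \emph{switch}. For a primitive factor and a generic order, switches account for all reducts which do not split. We assume neither homogeneity in a finite language, nor a Ramsey property, nor a bound on a rank. The case of two factors which both fail to be self-similar is not settled here.

\subsection{Earlier classifications and Thomas' conjecture.}
The closest earlier work is by Simon~\cite{Sim}. He classified the primitive $\omega$-categorical NIP structures of thorn rank~1, and derived the reducts of any finite number of generic linear orders~\cite[Section~6.7]{Sim}. Trees have unbounded rank and are not covered by this. The reducts of single trees were determined in~\cite{BJP,BBPP}. Outside NIP, the superposition of the random graph and $(\Q;<)$ was treated by Bodirsky, Pinsker and Pongr\'acz~\cite{BPP}.

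Much of this work was motivated by the conjecture of Thomas~\cite{Tho} that homogeneous structures in a finite relational language have finitely many reducts, which has recently been refuted~\cite{CFKP}. Our results say what the reducts of a superposition are, whether or not their number is finite.

\subsection{Baire category and counting.}
In~\cite{LP}, $\Pi$ is pictured as a dense subset of the plane, and its reducts are found with canonical functions. We keep the picture and change the method. We show that a reduct of a superposition lives on a product $X_1\times X_2$ of two compact spaces, on which its automorphisms act up to meagre sets. The main step is that a subgroup of finite index respects the projection to $X_2$. Here we use repeatedly that an NIP formula has polynomially many types.

Gluing local coordinates, and the twisting caused by finite covers of circles, appear for rank~1 in~\cite{Sim}. Our bound on the index is inspired by common refinement theorems for direct products, such as Hashimoto's~\cite{Has}.

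\section{The Reducts of a Superposition}\label{sec:results}

\subsection{Tame groups.}
Let $D$ be a countably infinite set. All permutation groups on $D$ are closed, $G_A$ is the pointwise stabilizer of a finite set $A$, and tuples in $D$ have distinct entries. A \emph{colouring} is a map $r$ from the $n$-tuples onto a finite set. The \emph{pattern} of a point $x$ over tuples $\bar b_1,\dots,\bar b_m$ not containing it is the sequence of colours $r(x,\bar b_l)$.

\begin{defn}
An oligomorphic group $G$ on $D$ is \emph{tame} if
\begin{itemize}
\item for all finite $A$, the orbits of $G_A$ on $D\setminus A$ are infinite;
\item for every $G$-invariant colouring there is $d$ such that the number of patterns over $m$ tuples is $O(m^d)$.
\end{itemize}
A tame group $G$ is \emph{self-similar} if for all finite $A$, every orbit of $G_A$ on $D\setminus A$ contains a $G$-translate of every finite set.
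\end{defn}

By the Sauer--Shelah lemma, the tame groups are the automorphism groups of $\omega$-categorical NIP structures without algebraicity; see~\cite{Cam90,NIP}. By Neumann's lemma, for tame $G$ a finite set disjoint from $A$ can be moved off any finite set by $G_A$. Both properties pass to supergroups. A self-similar group is primitive, since a non-singleton class of an invariant equivalence relation is infinite, and hence contains a translate of every pair.

Tame groups $G_1,\dots,G_k$ are \emph{independent} if for every finite $A$, any orbits of $(G_1)_A,\dots,(G_k)_A$ on $D\setminus A$ have a common point. We then write $G_1*\dots*G_k$ for their intersection $G$. Any tame groups have independent conjugates, uniquely up to simultaneous conjugacy; this is the free superposition. Back-and-forth gives:
\begin{itemize}
\item[(I)] If $\bar x_1,\dots,\bar x_k$ are tuples of equal length outside $A$, then the intersection of the orbits $(G_i)_A\,\bar x_i$ is a single orbit of $G_A$.
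\end{itemize}
It follows that $G$ is tame, and self-similar if all $G_i$ are. Supergroups $L_i\geq G_i$ are again independent.

\begin{defn}\label{def:split}
Let $K\geq G=G_1*\dots*G_k$. We say that $K$ \emph{splits} if there are $L_i\geq G_i$ with $L_1*\dots*L_k\leq K$ such that every relation invariant under some $L_i$ has only finitely many images under $K$.

We write $K^*$ for the group of permutations which preserve every $G$-invariant relation that has finitely many images under $K$. Thus $G\leq K^*\leq K$.
\end{defn}

If each $L_i$ is the automorphism group of finitely many relations, then splitting says that $L_1*\dots*L_k$ has finite index in $K$.

\subsection{Switches and twisted turns.}
For tame $L$, let $\Def(L)$ be the Boolean algebra of subsets of $D$ which are invariant under some $L_A$, taken modulo finite sets.

\begin{defn}
A \emph{switch} of $L$ is an automorphism of $\Def(L)$ which commutes with $L$.
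\end{defn}

For example, the dense local order is the tournament on a dense subset of the circle without antipodal pairs in which $x\to y$ if $y$ is less than half a turn ahead of $x$. Its definable sets are finite unions of arcs and points, and the antipodal map induces a switch.

The elements of $\Def(L)$ fixed by $L_A$ form a finite algebra whose atoms are the orbits of $L_A$ on $D\setminus A$. A switch $s$ permutes these atoms. So $s$ permutes the $L$-orbits of tuples $(\bar a,x)$, compatibly with permuting and deleting entries of $\bar a$. We call this \emph{switching at $x$}.

Let $<$ be a dense linear order without endpoints such that $\Aut(<)$ is independent from $L$. The \emph{twisted turn} of an orbit of $L*\Aut(<)$ on tuples is obtained by switching at the largest entry and then making this entry the smallest. This permutes the orbits on $n$-tuples. A twisted turn restricts on each subtuple to a twisted turn or to the identity. Conversely, it extends to a tuple with one more entry: turn the longer tuple twice if the new entry is the largest, and once otherwise. By back-and-forth, the cycles of the twisted turn are therefore the orbits of a group
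\[ L[s]\geq L*\Aut(<). \]
For $s=\id$ this is $L*\Aut(\Cyc)$, where $\Cyc$ is the cyclic order of $<$.

\subsection{The classification.}
\begin{thm}\label{thm:main}
Let $G_1$ be tame and independent from $\Aut(<)$. The following are equivalent.
\begin{enumerate}
\item $G_1$ is primitive, and no supergroup of $G_1$ has a non-trivial switch.
\item Every supergroup of $G_1*\Aut(<)$ splits.
\item For all self-similar $G_2,\dots,G_k$ such that $G_1,\dots,G_k$ are independent, every supergroup of $G_1*\dots*G_k$ splits.
\end{enumerate}
These conditions hold if $G_1$ is self-similar.
\end{thm}

\begin{thm}\label{thm:order}
Let $G_1$ be tame, primitive, and independent from $\Aut(<)$, and let $K\geq G_1*\Aut(<)$. Then $K^*$ is one of
\[ L,\qquad L*\Aut(<),\qquad L[s], \]
where $L\geq G_1$ and $s$ is a switch of $L$.
\end{thm}

We shall use two known classifications. By Cameron~\cite{Cam76}, the supergroups of $\Aut(<)$ are the automorphism groups of $<$, of its betweenness relation $\Btw$, of $\Cyc$, of its separation relation $\Sep$, and of equality. By~\cite{BJP}, the homogeneous binary branching $C$-relation has three reducts: $C$ itself, its unrooted version $Q$, and equality.

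Write $\sub(H)$ for the number of subgroups of a finite group $H$, and $B_i=\mathbb Z_2\wr S_i$.

\begin{cor}\label{cor:count}
The number of reducts of the free superposition of $a$ copies of $(\Q;<)$ and $b$ copies of the homogeneous binary branching $C$-relation is
\[
\sum_{i+j\leq a}\ \sum_{k+l\leq b}\frac{a!}{i!\,j!\,(a-i-j)!}\cdot\frac{b!}{k!\,l!\,(b-k-l)!}\cdot\sub(B_i\times B_j\times S_k\times S_l).
\]
\end{cor}

The first values are as follows; the case $b=0$ is that of~\cite{LP,Sim}.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & $a=0$ & $a=1$ & $a=2$\\\hline
$b=0$ & 1 & 5 & 39\\\hline
$b=1$ & 3 & 15 & 117\\\hline
$b=2$ & 11 & 59 & 521\\\hline
\end{tabular}
\end{center}

\subsection{Organization of the paper.}
Section~\ref{sec:prelim} constructs the product space. Section~\ref{sec:proof} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:order}. In Section~\ref{sec:count} we derive Corollary~\ref{cor:count} and discuss the hypotheses.

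\section{Topological Preliminaries}\label{sec:prelim}

\subsection{Three general lemmas.}

\begin{lem}\label{lem:star}
Every $K^*$-invariant relation has finitely many images under $K$, and $(K^*)^*=K^*$. In particular, no proper subgroup of finite index in $K^*$ contains $G$.
\end{lem}
\begin{proof}
A $K^*$-invariant relation is first-order definable from finitely many of the relations defining $K^*$, which gives the first claim. Let $S$ be $G$-invariant with finitely many $K^*$-images. Lying in the same images is a $K^*$-invariant equivalence relation with finitely many classes. Its stabilizer in $K$ has finite index and permutes the classes. So $S$ has finitely many $K$-images, and is $K^*$-invariant.
\end{proof}

Let $K$ be tame, let $n\geq2$, and let $R$ colour each $n$-tuple by its $K$-orbit. Write $x\sim_C x'$ if $x,x'\notin C$ and $R(x,\bar c)=R(x',\bar c)$ for all $(n-1)$-tuples $\bar c$ in $C$.

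\begin{lem}\label{lem:cont}
For every $n$-tuple $\bar x$ there is a finite set $C$ disjoint from $\bar x$ such that $R(\bar z)=R(\bar x)$ for every tuple $\bar z$ with $z_i\sim_C x_i$ for all $i$.
\end{lem}
\begin{proof}
We show by induction on $t\leq n$: for every $n$-tuple $(\bar x,\bar c)$ with $|\bar x|=t$ there is a finite $C\supseteq\bar c$, disjoint from $\bar x$, such that $R(\bar z,\bar c)=R(\bar x,\bar c)$ whenever $z_i\sim_C x_i$ for all $i$. This is trivial for $t=1$. Suppose that it first fails at $t\geq 2$, for $(\bar x,\bar c)$.

Let $B\supseteq \bar c$ be finite and disjoint from $\bar x$. Apply the induction hypothesis to every $n$-tuple made of a non-empty proper subtuple of $\bar x$ and of entries from $B$. By Neumann's lemma, the resulting sets can be taken disjoint from all of $\bar x$. Their union with $B$ does not work for $(\bar x,\bar c)$. Hence we can replace $\bar x$ by a tuple outside $B$ so as to change the orbit of $(\bar x,\bar c)$, but of no $n$-tuple in $\bar x\cup B$ which omits an entry of $\bar x$. The same is true of every tuple in the orbit $K_{\bar c}\,\bar x$.

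Since there is no algebraicity, this orbit contains a set $P_1\times P_2\times\{(x_3,\dots,x_t)\}$ with $|P_1|=2^m$ and $|P_2|=m$. By successive replacements, we can move any prescribed members of this product out of the orbit while keeping the others inside. This produces $2^m$ patterns over $m$ tuples for all $m$, a contradiction.
\end{proof}

\begin{lem}\label{lem:similar}
Let $H$ be self-similar and $r$ an $H$-invariant colouring of $n$-tuples. Let $\bar c$ be an $(n-1)$-tuple in a finite set $A$, let $x\notin A$, and let $O=H_A\,x$. Then there is a finite set $\mathcal B$ of tuples in $O\setminus\{x\}$ with the following property. If $\pi$ permutes the colours, and $x'$ is a point outside $\bar c$ and $\mathcal B$ with $r(x',\bar b)=\pi r(x,\bar b)$ for all $\bar b\in\mathcal B$, then $r(x',\bar c)=r(x,\bar c)$.

In particular, $H$ has no non-trivial switch.
\end{lem}
\begin{proof}
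Otherwise a single $\pi$ admits a counterexample $x'$ for every $\mathcal B$, and the same holds for every point of $O$ in place of $x$. Suppose that $2^m$ points have distinct patterns over a set $\mathcal B$ of $m$ tuples. Move this configuration into $O$. The points together with their counterexamples then have $2^{m+1}$ distinct patterns over $\mathcal B\cup\{\bar c\}$. By induction, this contradicts tameness.

Given a switch, let $r$ be the colouring by orbits and let $\pi$ be switching at the first entry. Since a switch maps non-zero elements of $\Def(H)$ to non-zero elements, there is $x'$ with $r(x',\bar b)=\pi r(x,\bar b)$ for all $\bar b\in\mathcal B\cup\{\bar c\}$. So $\pi$ fixes $r(x,\bar c)$, which is an arbitrary colour.
\end{proof}

\subsection{Components.}
From here until the end of Section~\ref{sec:fibres}, $G_1$ is tame and primitive, $G_2$ is self-similar and independent from it, and $K\geq G=G_1*G_2$.

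Fix $n\geq2$. By (I), the colouring $R$ is given by a matrix with rows indexed by $G_1$-orbits and columns indexed by $G_2$-orbits. Identifying equal rows and equal columns, we get
\[ R(\bar x)=F\bigl(r_1(\bar x),r_2(\bar x)\bigr), \]
where $r_i$ is a $G_i$-invariant colouring, the functions $F(p,\cdot)$ are pairwise distinct, and so are the functions $F(\cdot,q)$. Each $r_i$ is \emph{symmetric}: the colour of a tuple determines the colours of its rearrangements. By transitivity, $r_i(x,\cdot)$ takes all colours for every $x$.

Let $\sigma_i$ be the topology on $D$ generated by the colour classes of the functions $r_i(\cdot,\bar c)$ on $D\setminus\bar c$, and define $\tau$ likewise from $R$. In these topologies finite sets are closed, non-empty open sets are infinite, and the generating sets have finite boundary.

\begin{lem}\label{lem:top}
Each $r_i$ is locally constant with respect to $\sigma_i$, and $\tau$ is the join of $\sigma_1$ and $\sigma_2$.
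\end{lem}
\begin{proof}
Let $C$ be given by Lemma~\ref{lem:cont} for $\bar x$, and let $p=r_1(\bar x)$. Suppose that each $z_j$ has the same $r_2$-pattern as $x_j$ over the tuples in $C$. By (I), choose $\bar w\in (G_1)_C\,\bar x\cap(G_2)_C\,\bar z$. Then $F(p,r_2(\bar z))=R(\bar w)=R(\bar x)$. So $F(p,r_2(\cdot))$ is $\sigma_2$-locally constant at $\bar x$, and hence on its $G_2$-orbit. Every $G_2$-orbit contains tuples of every colour $p$, so $r_2$ is locally constant. The same argument applies to $r_1$.

Clearly $\tau\subseteq\sigma_1\vee\sigma_2$. For the converse, we first claim that if $x$ lies outside $\bar a$ and $\bar b$, then
\begin{equation}\label{eq:mixed}
x'\mapsto F\bigl(r_1(x',\bar a),r_2(x',\bar b)\bigr)
\end{equation}
is constant on a $\tau$-neighbourhood of $x$. Write $\equiv_i$ for lying in the same $G_i$-orbit. Choose $\bar c$ with $x\bar c\equiv_1x\bar a$ and $x\bar c\equiv_2x\bar b$, and let $C$ enumerate the set given by Lemma~\ref{lem:cont} for $x\bar c$. By Neumann's lemma and (I), there is $C'$ with $x\bar aC'\equiv_1x\bar cC$ and $x\bar bC'\equiv_2x\bar cC$. Given $x'\sim_{C'}x$ outside $\bar a$ and $\bar b$, choose $x''$ with $x''\bar cC\equiv_1x'\bar aC'$ and $x''\bar cC\equiv_2x'\bar bC'$. Then $x''\sim_Cx$, so $R(x'',\bar c)=R(x,\bar c)$. This proves the claim.

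Now fix $x$ outside $\bar c$. Take $\mathcal B$ from Lemma~\ref{lem:similar} for $r_2$, and enlarge it so that $r_2(x,\cdot)$ takes all colours on it. Let $\mathcal A$ be a finite set of tuples on which $r_1(x,\cdot)$ takes all colours. Take a $\tau$-neighbourhood of $x$ which avoids all these tuples, and on which~\eqref{eq:mixed} is constant for all $\bar a\in\mathcal A$ and $\bar b\in\mathcal B$. For $x'$ in it and $\bar b\in\mathcal B$, the colour $r_2(x',\bar b)$ determines $F(\cdot,r_2(x,\bar b))$, and hence $r_2(x,\bar b)$. As the latter runs through all colours, the two are related by a permutation. So $r_2(x',\bar c)=r_2(x,\bar c)$, and $\sigma_2\subseteq\tau$.

Finally, near $x$ the colours $r_2(x',\bar b)$ and the values $F(r_1(x',\bar c),r_2(x',\bar b))$ are now constant for $\bar b\in\mathcal B$. They determine $r_1(x',\bar c)$, so $\sigma_1\subseteq\tau$.
\end{proof}

\subsection{The product space.}\label{sec:space}
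Let $X_i$ be the Stone space of the countable Boolean algebra generated, modulo finite sets, by the generating sets of $\sigma_i$. Put $X=X_1\times X_2$. This algebra is dense in the regular open algebra $\RO(D,\sigma_i)$. By (I) and Lemma~\ref{lem:top}, the free product of the two algebras is dense in $\RO(D,\tau)$. So we identify
\[ \RO(D,\sigma_i)=\RO(X_i),\qquad \RO(D,\tau)=\RO(X). \]

In these spaces \emph{we neglect meagre sets}: sets and maps are Borel, and statements about them are meant on a comeagre set. We use the Kuratowski--Ulam theorem without mention, and \emph{open} will mean non-empty and open. An isomorphism between the regular open algebras of two Polish spaces is induced by a homeomorphism between dense $G_\delta$ subsets, which we call a \emph{generic homeomorphism}; see~\cite[Sections~8 and~15]{Kec}.

By Lemma~\ref{lem:top}, $r_i$ induces a locally constant function on a dense open subset of $X_i^n$, and so $R=F(r_1,r_2)$ is defined on $X^n$. Let $\Lambda$ be the group of generic homeomorphisms of $X$ which preserve $R$. Both $K$ and the full direct product $G_1\times G_2$ act by elements of $\Lambda$. Subscripts $1,2$ denote coordinates, as in $z=(z_1,z_2)$ and $f=(f_1,f_2)$. A \emph{box} is a product of an open subset of $X_1$ and an open subset of $X_2$.

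\begin{defn}
An open set $U\subseteq X_i$ is \emph{small} if for each colour $p$ of $r_i$ there is an open $W_p\subseteq X_i^{n-1}$ such that $r_i=p$ on $U\times W_p$. A regular open subset of $X$ is \emph{definable} if it is invariant under some $K_A$.
\end{defn}

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item A point $v\in X_i$ is determined by $r_i(v,\cdot)$. If $V\subseteq X_2$ is open, then $v\in V$ is determined by the restriction of $r_2(v,\cdot)$ to $V^{n-1}$.
\item Every open subset of $X_i$ contains a small set. Any two open subsets of $X_2$ are met by one small set.
\item If $T\subseteq X_1$ is open, then any two open subsets of $X_1$ are linked by a finite chain of overlapping $G_1$-translates of $T$.
\item Let $\theta_1,\dots,\theta_k$ be generic homeomorphisms from an open $V\subseteq X_2$ onto open subsets of $X_2$, and let $O\subseteq X_2$ be open. Then there are an open $V'\subseteq V$ and $g\in G_2$ with $g\theta_jV'\subseteq O$ for all $j$.
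\item Every open subset of $X$ contains a definable set, and every definable set is a finite union of boxes.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The functions $r_i(\cdot,\bar c)$ with $\bar c$ in $D$ separate the points of $X_i$. By Lemma~\ref{lem:top}, for $v$ in a dense open set, $r_i(v,\cdot)$ equals $r_i(v,\bar c)$ on the open set given by some neighbourhood of $\bar c$. Any two such neighbourhoods overlap, so the first claim follows. For the second, use Lemma~\ref{lem:similar} with $\pi=\id$: for $v$ in a dense open subset of $V$, the colour $r_2(v,\bar c)$ is forced by the pattern of $v$ over finitely many tuples of $D$ lying in $V$.

(2) Every point of $D$ has a small neighbourhood by Lemma~\ref{lem:top}. By self-similarity, any two points of $D$ lie in a $G_2$-translate of a given $\sigma_2$-open set.

(3) By primitivity, any two points of $D$ are linked by such a chain.

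(4) We may assume that $O$ is a finite intersection of generating sets. Choose translates $O_t$, $t\in\mathbb N$, such that each point of $D$ lies in all but finitely many of them. Then each open set meets all but finitely many $O_t$.

We claim that for every open $V''$ and every subsequence, some open subset of $V''$ is contained in infinitely many terms of the subsequence. Otherwise each open subset of $V''$ is cut into two open parts by all but finitely many terms. We could then choose $m$ terms inductively so that all $2^m$ Boolean combinations occur, contradicting tameness. Apply the claim to $\theta_1V,\dots,\theta_kV$ in turn, shrinking $V$ and the subsequence each time.

(5) The generating sets of $\tau$ are definable. As a subset of $D$, a definable set is, up to finitely many points, a finite union of sets $P_1\cap P_2$, where $P_i$ is an infinite orbit of $(G_i)_A$. By (I), the closure of $P_1\cap P_2$ in $X$ is a product of closed sets. Such a product differs from its interior by a meagre set.
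\end{proof}

\section{The Proof}\label{sec:proof}

\subsection{Windows.}
A \emph{window} is a finite union of products of $n-1$ definable sets. The group $K$ permutes the windows. Each window is a finite union of sets $W_1\times W_2$ with $W_i\subseteq X_i^{n-1}$ open. The \emph{row} of $z\in X$ over a window $W$ is the restriction of $R(z,\cdot)$ to $W$. We say that $W$ \emph{reads} a map $\psi$ on an open set $P$ if, for $z\in P$, the row of $z$ and $\psi(z)$ determine each other.

\begin{lem}\label{lem:read}
If $U\subseteq X_1$ is small and $V\subseteq X_2$ is open, then some window reads $z_2$ on $U\times V'$ for some open $V'\subseteq V$.
\end{lem}
\begin{proof}
Let the sets $W_p=\prod_j W_{p,j}$ witness that $U$ is small. For each pair $(p,j)$ in turn, choose a definable $P_{p,j}\subseteq W_{p,j}\times V$, and replace $V$ by the second factor of a box inside $P_{p,j}$. Call the final set $V'$, and put $W=\bigcup_p\prod_jP_{p,j}$. For $z\in U\times V'$, the row on $\prod_jP_{p,j}$ is $F(p,r_2(z_2,\cdot))$. So the row depends only on $z_2$, and it determines $r_2(z_2,\cdot)$ on $(V')^{n-1}$. Apply Lemma~\ref{lem:basic}(1).
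\end{proof}

The next lemma carries information between distant parts of $X$.

\begin{lem}\label{lem:glue}
Let $f\in K$ and $\{i,j\}=\{1,2\}$, let $W$ read $z_i$ on an open set $P$, and let $I\subseteq X_i$ be open. Suppose that every comeagre subset of $P$ contains a set on which $f_j$ is constant and whose $i$-th projection is comeagre in $I$. Then every open subset of $\{z\in P: z_i\in I\}$ has an open subset on which $z_i$ is a function of $f_i(z)$.
\end{lem}
\begin{proof}
Transport the rows to $fW$, and write $fW$ as a finite union of sets $W_1\times W_2$. On each of them, the row of $z$ is
\[ (\bar a_1,\bar a_2)\mapsto F\bigl(r_1(f_1z,\bar a_1),r_2(f_2z,\bar a_2)\bigr). \]
By hypothesis there is $u\in X_j$ such that almost every $z\in P$ with $z_i\in I$ has the same row as a point $z'$ with $f_jz'=u$. So this row depends on $\bar a_i$ only through $r_i(f_iz,\bar a_i)$, and on $\bar a_j$ only through $r_j(u,\bar a_j)$. On each product $W_1\times W_2$ it is therefore a function of these two colours. Hence there is $M$ such that each value of $f_iz$ is compatible with at most $M$ rows, and so with at most $M$ values of $z_i$.

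Suppose that the conclusion fails for an open set $P'$. Then every box in $fP'$ contains two boxes with the same $i$-th factor on which $(f^{-1})_i$ takes its values in disjoint open sets. Splitting one box at a time, and shrinking the $i$-th factor of the others, we obtain $M+1$ such boxes with a common $i$-th factor. This is a contradiction.
\end{proof}

\subsection{Fibred maps.}
We say that $g\in\Lambda$ is \emph{fibred} on an open set $P$, \emph{via} $\theta$, if $g_2(z)=\theta(z_2)$ on $P$ for a generic homeomorphism $\theta$ between open subsets of $X_2$. Then $g^{-1}$ is fibred on $gP$.

\begin{lem}\label{lem:counting}
There is a constant $k_0$ with the following property. Let $g\in\Lambda$, let $U\subseteq X_1$ be small and $V\subseteq X_2$ open, and let $U_j\times V_j$, $j\leq k$, be boxes with pairwise disjoint $V_j$. Suppose that $g_2(z)$ is a function $\varphi_j(z_2)$ on $U_j\times V_j$, and that $g(U_j\times V_j)$ is a subset of $U\times V$ with dense projection to $V$. Then $k\leq k_0$.
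\end{lem}
\begin{proof}
We may shrink any $V_j$, provided that we then replace $V$ by the projection of $g(U_j\times V_j)$ and restrict the other boxes accordingly. So assume that the $V_j$ lie in disjoint clopen sets. Then points from different $V_j$ have different $r_2$-patterns over some $m_0$ tuples from $D$.

Let $N(m)$ be the maximal number of $r_2$-patterns over $m$ tuples in $D$. By self-similarity and Lemma~\ref{lem:top}, there are open sets $I_1,\dots,I_{N(m)}\subseteq V$ and $J_1,\dots,J_m\subseteq X_2^{n-1}$ such that $r_2$ is constant on each $I_e\times J_l$, and the $I_e$ have distinct patterns. Let $r_1$ have $c$ colours, and let the sets $W_p$ witness that $U$ is small. Choose $\bar a^{p,l}\in W_p\times J_l$, $u_j\in U_j$ and $v_{j,e}\in\varphi_j^{-1}I_e$ generically. Then
\[ R\bigl((u_j,v_{j,e}),g^{-1}\bar a^{p,l}\bigr)=F\bigl(p,r_2(I_e,J_l)\bigr). \]
For fixed $j$ these values determine $e$, while $u_j$ does not depend on $e$. So the points $v_{j,1},\dots,v_{j,N(m)}$ have distinct $r_2$-patterns over the second coordinates of the $cm$ tuples $g^{-1}\bar a^{p,l}$.

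By local constancy this configuration can be copied into $D$. Hence $kN(m)\leq N(cm+m_0)\leq N((c+1)m)$ for all $m\geq m_0$. Since $N(m)=O(m^d)$, iteration gives $k\leq(c+1)^d$.
\end{proof}

\begin{lem}\label{lem:semi}
If $g\in\Lambda$ and $g_2(z)$ is a function of $z_2$ on an open set $P$, then $g$ is fibred on a box in $P$.
\end{lem}
\begin{proof}
Shrink $P$ to a box $U'\times V'$ which $g$ maps into $U\times X_2$ for a small $U$. By the image of an open $V''\subseteq V'$ we mean the projection of $g(U'\times V'')$ to $X_2$. Suppose that every open subset of $V'$ contains two disjoint open sets with overlapping images. Repeated splitting then gives arbitrarily many disjoint open sets with the same image, contradicting Lemma~\ref{lem:counting}. So inside some open set, disjoint open sets have disjoint images. There, taking images is an isomorphism of regular open algebras.
\end{proof}

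\begin{lem}\label{lem:strip}
If $f\in K$ is fibred on a box $U\times V$, then it is fibred on $X_1\times V$.
\end{lem}
\begin{proof}
\emph{Step 1: every box in $X_1\times V$ contains a box on which $f$ is fibred.}
Call an open $T\subseteq X_1$ good if this holds for $T\times V$. Since $U$ is good, by Lemma~\ref{lem:basic}(2) and~(3) it suffices to show that a small set $T$ which meets a good set is good.

Let $U''\times V''\subseteq T\times V$ be a box. Then $f$ is fibred, via some $\theta$, on a box $U'\times V'\subseteq T\times V''$. By Lemma~\ref{lem:read} we may assume that a window reads $z_2$ on $T\times V'$. The set $f(U'\times V')$ contains a box with second factor $\theta I$, where $I\subseteq V'$ is open. The sections of this box on which the first coordinate is constant verify the hypothesis of Lemma~\ref{lem:glue} for $i=2$. So $z_2$ is a function of $f_2(z)$ on an open subset of $U''\times I$. Now apply Lemma~\ref{lem:semi} to $f^{-1}$.

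\emph{Step 2: a maximal fan.}
A \emph{fan} of size $k$ consists of $h\in\Lambda$, open subsets $U_1,\dots,U_k$ of one small subset of $X_1$, and an open $Y\subseteq X_2$, such that $h$ is fibred on each $U_j\times Y$, via $\theta_j$ say, and the sets $\theta_jY$ are pairwise disjoint. After shrinking $Y$, there are open sets $T_j$ with $h(U_j\times Y)\supseteq T_j\times\theta_jY$, and this persists when $Y$ is shrunk further. Lemma~\ref{lem:counting}, applied to $h^{-1}$, gives $k\leq k_0$. Fix a fan of maximal size $k\geq 1$.

\emph{Step 3: a failure of the lemma enlarges the fan.}
Two generic homeomorphisms with the same domain either are equal or have disjoint ranges on some open subset. If the lemma fails, then by Step~1 $f$ is fibred, via maps with disjoint ranges, on two boxes with the same second factor $O\subseteq V$. Link their first factors by a chain of translates of $T_1$, and apply Step~1 in the successive overlaps, shrinking $O$ each time. Two consecutive maps obtained in this way must differ. Hence, for a smaller $O$, there are $g_1\in G_1$ and open $S_0,S_1\subseteq g_1T_1$ such that $f$ is fibred on $S_0\times O$ and $S_1\times O$ via maps $\eta_0,\eta_1$ with disjoint ranges.

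Shrink $O$ again to find open $S_j\subseteq g_1T_j$ for $2\leq j\leq k$ such that $f$ is fibred on $S_j\times O$ via some $\eta_j$, and such that any two of $\eta_0,\dots,\eta_k$ are equal or have disjoint ranges. By Lemma~\ref{lem:basic}(4), after shrinking $Y$ there is $g_2\in G_2$ with $g_2\theta_jY\subseteq O$ for all $j$.

Put $\theta_0=\theta_1$ and $h'=f\circ(g_1,g_2)\circ h$. For $0\leq j\leq k$, the map $h'$ is fibred on $h^{-1}(g_1^{-1}S_j\times\theta_jY)$ via $\eta_jg_2\theta_j$. These $k+1$ maps have pairwise disjoint ranges. The $k+1$ open sets lie in $(U_1\cup\dots\cup U_k)\times Y$ and project densely to $Y$, so they contain boxes with a common second factor. This is a fan of size $k+1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:defstrip}
Every open subset of $X_2$ contains an open set $V$ such that $X_1\times V$ is definable. Moreover, there is a finite $A$ such that every element of $K_A$ is fibred on some box.
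\end{lem}
\begin{proof}
By Lemma~\ref{lem:read}, a window $W$ reads $z_2$ on a definable set $P$ whose projection $V$ lies in the given open set. Let $K_A$ preserve $P$ and $W$, and let $f\in K_A$. Then $W$ also reads $f_2$ on $P$, so $f_2(z)$ is a function of $z_2$ there. By Lemmas~\ref{lem:semi} and~\ref{lem:strip}, $f_2(x,y)$ is independent of $x\in X_1$ for almost all $y\in V$. Its value lies in $V$, since $fP=P$. Thus $K_A$ preserves $X_1\times V$.
\end{proof}

\subsection{The second coordinate is almost invariant.}
A window has \emph{type $i$ for $f$} on an open set $P$ if the row of $z\in P$ is a function of $f_i(z)$. This passes to smaller windows and smaller open sets. A window is \emph{active} on $P$ if the row is constant on no open subset of $P$. An active window cannot have both types for the same $f$.

\begin{lem}\label{lem:dich}
Let $f\in K$, let $W$ be a window, and let $P$ be open. On some open subset of $P$, either $W$ has type~$2$ for $f$, or some window contained in $W$ is active and has type~$1$ for $f$.
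\end{lem}
\begin{proof}
We may assume that $f=\id$. Write $W=\bigcup_lW_1^l\times W_2^l$. Shrink $P$ to a box $U\times V$ such that for each $l$ and each colour $q$, either $r_2\neq q$ on $V\times W_2^l$, or $r_2=q$ on $V\times J_{l,q}$ for an open $J_{l,q}\subseteq W_2^l$. By Lemma~\ref{lem:defstrip} we may assume that $X_1^{n-1}\times J_{l,q}$ is a window. Its intersection $W_{l,q}$ with $W$ has type~1 on $P$.

If some $W_{l,q}$ is active on an open subset of $P$, we are done. Otherwise shrink the box until the rows over all $W_{l,q}$ are constant on it. Then $F(r_1(z_1,\bar a_1),q)$ is independent of $z_1\in U$, for $\bar a_1\in W_1^l$ and for every $q$ occurring on $V\times W_2^l$. So $W$ has type~2.
\end{proof}

\begin{lem}\label{lem:global}
If $f\in K$ is fibred on some box, then it is fibred on $X$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:strip}, $f$ is fibred on some $X_1\times V_0$. Let $P$ be any box. Choose a small $V\subseteq X_2$ which meets $V_0$ and the second factor of $P$. By Lemma~\ref{lem:defstrip}, its witnesses $J_q$ can be chosen so that $\bigcup_qX_1^{n-1}\times J_q$ is a window. This window reads $z_1$ on $X_1\times V$. The sets $X_1\times\{y\}$ with $y\in V\cap V_0$ verify the hypothesis of Lemma~\ref{lem:glue} for $i=1$ and $I=X_1$. So after shrinking $P$, the coordinate $z_1$ is a function of $f_1(z)$ on $P$.

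Shrink $P$ further so that a window $W$ reads $f_2$ on it, by applying Lemma~\ref{lem:read} inside $fP$. A window contained in $W$ which has type~1 for $\id$ has both types for $f$, and is not active. By Lemma~\ref{lem:dich}, $W$ has type~2 for $\id$ on an open subset of $P$. There $f_2(z)$ is a function of $z_2$.

As $P$ was arbitrary, Lemmas~\ref{lem:semi} and~\ref{lem:strip} show that $f_2(z)$ is a function of $z_2$ on $X$. The same applies to $f^{-1}$.
\end{proof}

\begin{prop}\label{prop:index}
The stabilizer of $\sigma_2$ in $K$ is open and has finite index.
\end{prop}
\begin{proof}
Let $H$ be the subgroup of those $f\in K$ which are fibred on $X$. They permute the regular open sets of $\sigma_2$. Each generating set of $\sigma_2$ is a cofinite subset of a regular open set, so they preserve $\sigma_2$. By Lemmas~\ref{lem:defstrip} and~\ref{lem:global}, $H$ is open.

Let $f^1,\dots,f^k$ lie in distinct right cosets of $H$. Fix $a\neq b$ and an open set $P$, which we shall shrink finitely often. Take a window which reads $f^a_2$ on $P$. It has type~2 for $f^b$ on no open subset, since otherwise $f^a(f^b)^{-1}\in H$ by Lemmas~\ref{lem:semi} and~\ref{lem:global}. So Lemma~\ref{lem:dich} gives an active window of type~2 for $f^a$ and of type~1 for $f^b$. Applying the same lemma to the remaining $f^c$, we get an active window which has a type for each of $f^1,\dots,f^k$.

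Do this for all pairs. We obtain one open set $P$, a set $E\subseteq\{1,2\}^k$, and for each $\varepsilon\in E$ a window $W_\varepsilon$ which is active on $P$ and has type $\varepsilon_c$ for each $f^c$. Any two indices are distinguished by some $\varepsilon\in E$, so $k\leq2^{|E|}$.

We claim that for every non-empty $E'\subseteq E$, every open $P'\subseteq P$ and every $t$, there are at most $t|E'|$ generically chosen tuples in $\bigcup_{\varepsilon\in E'}W_\varepsilon$ over which at least $t^{|E'|}$ $R$-patterns occur on open subsets of $P'$. If $|E'|=1$, then since the window is active, each further tuple can be chosen to split a previous pattern. Otherwise some index $c$ divides $E'$ into non-empty parts $E_i=\{\varepsilon:\varepsilon_c=i\}$. Shrink $P'$ so that $f^cP'$ is a box, and apply induction to both parts. The patterns coming from $E_i$ are functions of $f^c_i$, so all pairs of them occur. This proves the claim.

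These patterns can be copied into $D$. Hence $t^{|E|}=O(t^d)$, where $d$ is the exponent for $R$, and $k\leq2^d$.
\end{proof}

\subsection{The action on the fibres.}\label{sec:fibres}
Assume now that $K=K^*$. We let $n$ vary and write $R^n,r_i^n,\sigma_i^n$. By Lemma~\ref{lem:star} and Proposition~\ref{prop:index}, $K$ preserves every $\sigma_2^n$. From now on $\sigma_i$ denotes the join of the $\sigma_i^n$, and $X_1,X_2$ are built from these joins as in Section~\ref{sec:space}. Every $f\in K$ acts on $X$ as
\[ f(x,y)=(\kappa_yx,\theta y), \]
where $\theta$ and almost all $\kappa_y$ are generic homeomorphisms. Let $L\geq G_1$ be the group preserving all $r_1^n$. Then $L*G_2\leq K$, and $L\times G_2$ acts on $X$ preserving all $R^n$.

We record two facts about a $\sigma_2$-open set $V\subseteq D$.
\begin{itemize}
\item[(a)] $V$ is an elementary substructure of every $G_1$-invariant relational structure on $D$. Indeed, by (I) it meets every infinite definable set, and there is no algebraicity.
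\item[(b)] $V$ contains a $\sigma_2$-open set which is invariant under some $K_A$. Indeed, we may assume that $V$ has finite boundary. By Lemma~\ref{lem:top} it contains a $K_A$-invariant set which is open in $\sigma_1\vee\sigma_2$. Take the $\sigma_2$-interior of the $\sigma_2$-closure of this set, add the boundary of $V$ to $A$, and remove $A$.
\end{itemize}

\begin{lem}\label{lem:fibre}
Let $h(x,y)=(\kappa_yx,\theta y)$ be a generic homeomorphism preserving $R^n$, and let $V\subseteq X_2$ be open. Suppose that for each colour $q$ there are open sets $J_q\subseteq X_2^{n-1}$ and $V_q\subseteq V^n$ such that $r_2^n=r_2^n\circ\theta=q$ on $V\times J_q$ and on $V_q$. Then $r_1^n(\kappa_yx,\cdot)=r_1^n(\kappa_{y'}x,\cdot)$ for $y,y'\in V$, and $h$ preserves $r_1^n$ on $X_1\times V$.
\end{lem}
\begin{proof}
For $y\in V$ and $\bar b\in J_q$ we have $F(r_1^n(\kappa_yx,\kappa_{\bar b}\bar a),q)=F(r_1^n(x,\bar a),q)$, where $\kappa_{\bar b}$ acts entrywise. The right side is independent of $y$, and $\kappa_{\bar b}$ is a generic homeomorphism of $X_1^{n-1}$. As $q$ is arbitrary, the first claim follows. By symmetry of $r_1^n$, the colour $r_1^n(\kappa_{y_1}x_1,\dots,\kappa_{y_n}x_n)$ is then independent of $\bar y\in V^n$. Taking $\bar y\in V_q$ for each $q$ shows that it equals $r_1^n(\bar x)$.
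\end{proof}

\begin{lem}\label{lem:full}
The $L$-orbit of a tuple is $\sigma_1$-locally constant. Hence $\Def(L)$ is the dense subalgebra of those elements of $\RO(X_1)$ which are fixed by some $L_A$.
\end{lem}
\begin{proof}
An $L$-orbit $S$ is first-order definable from finitely many $r_1^n$. By (b) and self-similarity, we can choose a finite $A$, and sets $V,J_q,V_q$ invariant under $K_A$, such that Lemma~\ref{lem:fibre} applies to all elements of $K_A$ and all these $n$. So $K_A$ preserves these $r_1^n$ on $V\subseteq D$, and by (a) it preserves the restriction of $S$ to $V$.

Apply Lemmas~\ref{lem:cont} and~\ref{lem:top} to tuples which include $A$. They show that membership in $S$ is locally constant for $\sigma_1\vee\sigma_2$ at every tuple in $V\setminus A$. Since $S$ is $G_1$-invariant, by (I) it is locally constant there for $\sigma_1$. Finally, every $G_1$-orbit contains a tuple in $V\setminus A$.
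\end{proof}

\begin{prop}\label{prop:switch}
For $f\in K$ and almost all $(y,y')$, the map $\kappa_{y'}\kappa_y^{-1}$ induces a switch of $L$.
\end{prop}
\begin{proof}
For $g\in L$, the map $f^{-1}\circ(g,\id)\circ f$ sends $(x,y)$ to $(\kappa_y^{-1}g\kappa_yx,y)$. For each $n$, self-similarity puts almost every pair $y,y'$ in a set which is small for $r_2^n$, and Lemma~\ref{lem:fibre} applies to this set with $\theta=\id$. As in Lemma~\ref{lem:basic}(1), the functions $r_1^n(x,\cdot)$ together determine $x$. Hence $\kappa_y^{-1}g\kappa_y=\kappa_{y'}^{-1}g\kappa_{y'}$.

So for almost all $(y,y')$, the map $\kappa_{y'}\kappa_y^{-1}$ commutes with a fixed countable dense subgroup of $L$. The stabilizer of $A$ in that subgroup has the same orbits on $D$ as $L_A$. By Lemma~\ref{lem:full}, the map therefore preserves $\Def(L)$, and on $\Def(L)$ it commutes with all of $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
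The last assertion follows from Lemma~\ref{lem:similar}, and (3) implies (2).

\emph{(1) implies (3).} By Lemma~\ref{lem:star}, it suffices to show that a supergroup $K$ with $K=K^*$ is a superposition of supergroups of the factors. Let first $k=2$, and let $f\in K$. By Proposition~\ref{prop:switch} and~(1), $\kappa_y=\kappa$ is independent of $y$. Thus
\[ F\bigl(r_1^n(\kappa\bar x),r_2^n(\theta\bar y)\bigr)=F\bigl(r_1^n(\bar x),r_2^n(\bar y)\bigr). \]
Since $F$ has distinct rows and distinct columns, $f$ permutes the colours of $r_1^n$ and those of $r_2^n$. By local constancy it does so on $D$ as well. The colour classes thus have finitely many images, and are $K$-invariant. So $K=L*L'$, where $L'\geq G_2$ is the group preserving all $r_2^n$.

For general $k$, this gives $K=L*L'$ with $L'\geq G'=G_2*\dots*G_k$. A $G'$-invariant relation with finitely many $L'$-images is $K$-invariant, and hence $L'$-invariant by (I). So $(L')^*=L'$ relative to $G'$. As $G_2$ satisfies~(1), induction applies.

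\emph{(2) implies (1).} Suppose that $G_1$ is not primitive. Then it preserves an equivalence relation $E$ with at least two classes, all infinite; in the intransitive case take the partition into orbits. Let $K=\Aut(D;E,E\cap{<})$. If $L_1*L_2\leq K$, then $L_2$ is not 2-transitive by (I), so $L_2=\Aut(<)$. But $K$ contains all permutations which are increasing on one class and trivial elsewhere. As the classes are dense, these give infinitely many images of $<$. So $K$ does not split.

Suppose that $s$ is a non-trivial switch of some $L\geq G_1$, and that $L_1,L_2$ witness that $L[s]$ splits. The group $L[s]$ preserves $\Cyc$ and gives $<$ infinitely many images. So $L_2=\Aut(\Cyc)$, and $L[s]$ also performs untwisted turns.

Choose $(\bar a,x)$ whose $L$-orbit is changed by switching at $x$, and $y\in L_{\bar a}\,x$, arranged so that $\bar a<y<x$. Apply a twisted turn to $(\bar a,y,x)$, followed by the inverse of an untwisted one. We get a tuple $(\bar a,y,x')$ with the original order, in which $(\bar a,y)$ and $(\bar a,x')$ have different $L$-orbits. But a power of the twisted turn which restores the order consists of full rotations, and these act in the same way on $(\bar a,y)$ and on $(\bar a,x)$. This is a contradiction.\qed

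\subsection{Proof of Theorem~\ref{thm:order}.}
Assume that $K=K^*$, and use Section~\ref{sec:fibres} with $G_2=\Aut(<)$. If all $r_2^n$ are constant, then $K=L$.

Otherwise, by symmetry, some function $r_2^n(\cdot,\bar c)$ is not constant. By moving $\bar c$, we give any point $x$ a $\sigma_2$-neighbourhood which is bounded above and one which is bounded below. The function changes its value at some entry of $\bar c$. Placing this entry just beside $x$ and the others far away, we cut the neighbourhood down as far as we like. So $\sigma_2$ is the order topology, and $X_2$ is the real line up to meagre sets.

\emph{We claim that $K$ preserves $\Cyc$.} Relate two order types if some $f\in K$ maps a tuple of the first type to a tuple of the second. By continuity, $f$ does the same to all nearby tuples, and these meet every $G_1$-orbit. It follows that this relation is transitive, and by back-and-forth it is the orbit relation of a group $K^+$ containing $K$ and $\Aut(<)$.

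By (b), choose a bounded open set $V$ invariant under some $K_A$, and points $x\in V$ and $x'\notin V$ outside $A$. For $f\in K$, the set $fV$ is open and $G_{fA}$-invariant, so it contains every open interval determined by $fA$ which it meets. Hence $fx$ and $fx'$ never lie in the same such interval, and $K^+\neq\Sym(D)$. By Cameron's theorem, $\Cyc$ has at most two images under $K$. The claim follows since $K=K^*$.

Thus each $f\in K$ is increasing, or there is a partition of $D$ into open intervals $I<J$ such that $f$ is increasing on both and $fJ<fI$. Suppose that $f$ is increasing on an open interval $I$. Every finite subset of $I$ lies in a set which is small for $r_2^n$, with witnesses inside $I$. So by Lemma~\ref{lem:fibre}, $\kappa_y=\kappa_I$ is constant on $I$, and $f$ preserves all $r_1^n$ on $I$. By (a), $f$ preserves the $L$-orbits of tuples in $I$. By Lemma~\ref{lem:full} these orbits are also defined for almost all tuples in $X_1$, and $\kappa_I$ preserves them.

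If all $f\in K$ are increasing, we conclude that $K=L*\Aut(<)$. Otherwise take $f$ with a partition $I<J$, and let $s$ be the switch $\kappa_J\kappa_I^{-1}$. Then $f$ performs the twisted turn on every tuple of which only the largest entry lies in $J$. Every $G$-orbit contains such a tuple, so $L[s]\leq K$.

Conversely, let $f'\in K$ and let $\bar x$ be a tuple. After composing $f'$ with an element of $L[s]$, we may assume that it preserves the order of $\bar x$. Then $\bar x$ lies in an open interval on which $f'$ is increasing, so its $L$-orbit is preserved too. Hence $K=L[s]$.\qed

\section{The closed supergroups for orders and trees}\label{sec:count}

\subsection{Proof of Corollary~\ref{cor:count}.}
Call a group \emph{connected} if it has no proper closed subgroup of finite index.

\begin{lem}\label{lem:conn}
If $L_1,L_2$ are tame, independent and connected, then $L=L_1*L_2$ is connected.
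\end{lem}
\begin{proof}
Let $H$ be a closed normal subgroup of finite index. It contains $L_{\bar c}$ for all $\bar c$ in some orbit $S_1\cap S_2$, where $S_i$ is an $L_i$-orbit. Call two disjoint tuples \emph{$i$-adjacent} if they lie in one orbit of $(L_i)_{\bar c}$ for some $\bar c\in S_i$ disjoint from both.

Any finitely many tuples avoid some $\bar c\in S_i$, and two of them in the same orbit over $\bar c$ have a common neighbour. So on each $L_i$-orbit this graph has finitely many components, and hence only one. Two disjoint tuples in the same $L$-orbit are therefore joined by a $1$-path and by a $2$-path. By subdividing edges we give the paths equal length. By Neumann's lemma we make the tuples and witnesses on each path pairwise disjoint. Now (I) superposes the two paths into one whose steps are made by elements of $H$. So $H$ and $L$ have the same orbits on tuples.
\end{proof}

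For $<$ and for $C$, any two tuples of the same type have a third, placed above or outside both, with which each of them begins an infinite indiscernible sequence. So $\Aut(<)$ and $\Aut(C)$ are connected. By the classifications quoted in Section~\ref{sec:results}, their connected supergroups form the chains
\[ \Aut(<)<\Aut(\Cyc)<\Sym(D),\qquad \Aut(C)<\Aut(Q)<\Sym(D). \]
The same classifications show that $\Aut(<)$ and $\Aut(\Cyc)$ have index~2 in their normalizers, while $\Aut(C)$ and $\Aut(Q)$ equal theirs. These four groups have $6,2,3,1$ orbits on triples, so no two are conjugate.

By Theorem~\ref{thm:main}, every supergroup $K$ of the superposition contains with finite index a group $L=L_1*\dots*L_{a+b}$, with each $L_t$ from the relevant chain. By Lemma~\ref{lem:conn}, $L$ is the smallest closed subgroup of finite index in $K$. So $L$ is normal in $K$, and $K$ determines $L$, and by (I) each $L_t$. It also follows that the connected supergroups of $L$ form the product of the chains above the $L_t$.

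The factors $L_t\neq\Sym(D)$ are the minimal meet irreducible elements of this lattice, so the normalizer $N$ of $L$ permutes them. By uniqueness of free superpositions, $N$ realizes every permutation which respects their conjugacy classes. The kernel of this action is the superposition of their normalizers. Hence, if $i,j,k,l$ of the factors are of the kinds $<,\Cyc,C,Q$ respectively, then
\[ N/L\cong B_i\times B_j\times S_k\times S_l. \]
The groups $K$ belonging to $L$ correspond to the subgroups of $N/L$. Summing over $L$ gives the formula.\qed

\subsection{Discussion.}
Linman and Pinsker~\cite{LP} observed that the two orders of $\Pi$ can be reversed simultaneously, while a simultaneous turn already generates both separate turns. Theorem~\ref{thm:order} explains this. A turn can only be coupled with a switch of the other factor, and the reducts of $(\Q;<)$ have no non-trivial switches. The dense local order is tame and primitive and does have one, so its superposition with $(\Q;<)$ has a reduct which does not split.

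The NIP hypothesis cannot be omitted. The random graph meets all other requirements of self-similarity. Its superposition with $(\Q;<)$ has the random tournament as a reduct~\cite{BPP}, obtained by reversing the order on the non-edges, and this reduct does not split.

Condition~(1) of Theorem~\ref{thm:main} is strictly weaker than self-similarity. The universal binary semilinear order is tame and primitive, and its only reducts are itself, its betweenness relation, and equality~\cite{BBPP}. It is not self-similar, as the segment between two points $a<b$ is a chain. In both non-trivial reducts, this segment is the only infinite orbit over $a,b$ which has three translates not met in infinite sets by any single translate. So every switch fixes all segments. Since every infinite definable set contains a segment, every switch is trivial.

Our argument needs one factor to be self-similar, most seriously in Lemmas~\ref{lem:counting} and~\ref{lem:strip}. We leave the symmetric version open.

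\begin{prob}
Suppose that $G_1$ and $G_2$ are independent tame groups which both satisfy condition~(1) of Theorem~\ref{thm:main}. Does every supergroup of $G_1*G_2$ split?
\end{prob}

\end{document}
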